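\documentclass[amsmath,amssymb,onecolumn,prb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Aa}{\mathfrak{A}}
\newcommand{\Bb}{\mathfrak{B}}
\newcommand{\Nn}{\mathcal{N}}

\begin{document}
\title{Nonperturbative scaling relation for spin chains with super-Ohmic dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $(1+1)$-dimensional order parameter field theory of a spin chain coupled to local baths with spectral density proportional to $\omega^s$, $s>1$. Simulations led Sperstad, Stiansen, and Sudb{\o} to conjecture that the dynamical exponent and the anomalous dimension obey $z=\max\{(2-\eta)/s,1\}$. We prove this relation in the field theory, for Ising and $XY$ symmetry, every $s>1$, and arbitrary coupling strengths. The only scaling assumption is that the local autocorrelation function decays with some exponent $0<\theta\le1$. The existence of $z$ and $\eta$ is part of the conclusion. For $Z_q$ symmetry we also assume that the Binder ratios grow more slowly than any power. The result follows from two inequalities between spatial and temporal correlations which hold at all points of the phase diagram. The main step is a Lieb-Robinson bound for propagation along the chain, in which ground-state fluctuations of block spins replace operator norms. For the nondissipative long-range quantum Ising chain on a lattice, the same argument shows that the anomalous dimension is exactly $2-s$ whenever the dynamical exponent is below unity.
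\end{abstract}

\maketitle

\section{Introduction}

A quantum spin coupled to a bath of oscillators with spectral density $\propto\omega^s$ acquires a self-interaction that decays as $1/\tau^{1+s}$ in imaginary time.\cite{Leggett} In a chain with one bath per site, this interaction competes with the short-range couplings and can change the universality class of the ordering transition.\cite{WVTC,WTS} The change is measured by the dynamical exponent $z$ and the anomalous dimension $\eta$. At criticality these govern the decay of the order parameter correlations,
\begin{equation}\label{eq:def}
G(x,0)\sim x^{-(z-1+\eta)},\qquad G(0,\tau)\sim\tau^{-\theta},\qquad \theta=\frac{z-1+\eta}{z}.
\end{equation}

For Ohmic damping, renormalization group arguments give $z=2-\eta$.\cite{Pankov} Sperstad, Stiansen, and Sudb{\o}\cite{SSS} simulated Ising-like and $XY$ chains for $1\le s\le2$ and conjectured that all site-dissipative $Z_q$ chains satisfy
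\begin{equation}\label{eq:main}
z=\max\left\{\frac{2-\eta}{s},\,1\right\}.
\end{equation}
The first branch had been proposed for a damped nonlinear $\sigma$ model.\cite{Gamba} The change of branch is the analog of Sak's criterion for classical long-range magnets.\cite{Sak}

Exchanging $x$ and $\tau$ gives a nondissipative chain with long-range spatial couplings. In that language, the first branch says that the nonanalytic part of the propagator is not renormalized. This has been argued within several renormalization schemes.\cite{Dutta,Maghrebi,Defenu,Benedetti} Most recently, Rong\cite{Rong} combined it with conformal perturbation theory to find the Ising exponents to first order in $7/4-s$. The statement is also disputed. Li \emph{et al.}\cite{Li} find a correction to it in an expansion about three spatial dimensions, and propose that such a correction is present in chains for $1<s<2$. The corresponding isotropic statement is a theorem for weakly coupled classical spin models just below their upper critical dimension,\cite{LSW} and in some regimes of long-range percolation.\cite{Hutchcroft} These results do not cover the anisotropic problem, where $z$ is itself unknown. We know of no nonperturbative derivation of Eq.~\eqref{eq:main} for $s>1$.

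Here we give one. The bounds $z\ge1$ and $z\ge(2-\eta)/s$ come from causality and from an infrared bound, both established tools. The difficulty is to show that one of them is always saturated. To do so we regard $x$ as time and ask how fast signals can move along $\tau$. In the worst case, bonds of length $r$ carry signals at speed $r^{2-s}$,\cite{Tran} which gives only $1/z\ge\min\{1,s-1\}$. That speed requires fully polarized blocks of spins. We show that for ground-state correlations it may be replaced by $r^{2-s}G(0,r)$, and this improvement is exactly what Eq.~\eqref{eq:main} requires.

We borrow the interaction-picture treatment of successive length scales from Refs.~\onlinecite{FossFeig,Tran}, and the passage from commutators to ground-state correlations from Hastings and Koma.\cite{HK} Truncation of improbable field values is familiar from Lieb-Robinson bounds for bosons.\cite{KVS} The new ingredient is a truncation of block magnetizations, on every scale, at the size of their actual critical fluctuations. It is justified in imaginary time, where correlation inequalities are available.

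Section~\ref{sec:model} defines the model and lists the known results we use. Section~\ref{sec:results} states, proves, and discusses our results, and Sec.~\ref{sec:summary} summarizes them.

\section{Model and methods}\label{sec:model}

We work with the continuum theory that Ref.~\onlinecite{SSS} takes as its starting point. The field $\phi$ has $N=1$ or $2$ components, and the action is
\begin{equation}\label{eq:action}
\mathcal S=\int dx\,d\tau\left[\tfrac12|\partial_x\phi|^2+\tfrac12|\partial_\tau\phi|^2+{:}P(\phi){:}\right]
-\frac12\int dx\,d\tau\,d\tau'\,J(\tau-\tau')\,\phi(x,\tau)\cdot\phi(x,\tau'),
\end{equation}
where
\begin{equation}\label{eq:J}
J(\tau)=\frac{\alpha}{(1+|\tau|)^{1+s}}=\frac{\alpha}{\Gamma(1+s)}\int_0^\infty dE\,E^se^{-E}e^{-E|\tau|},\qquad \alpha>0,\quad s>1.
\end{equation}
The Ising ($N=1$) and $XY$ ($N=2$) models have $P=a|\phi|^2+\lambda|\phi|^4$ with $\lambda>0$. The $Z_q$ models have $N=2$ and $P=U(|\phi|^2)-\lambda_q\mathrm{Re}(\phi_1+i\phi_2)^q$. Here $\lambda_q\ge0$, and $U$ is a polynomial of degree greater than $\max(1,q/2)$ with positive leading coefficient. No coupling is assumed small.

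We split off a mass term with $m_0^2>\int J\,d\tau$ from $P$ to define the Gaussian reference measure, and Wick order with respect to the free field of that mass in the plane. The theory is defined in rectangles with Dirichlet boundary conditions, and $\langle\cdots\rangle$ denotes the infinite-volume limit. We take the moments of $\phi$ integrated over a unit segment of either axis to be finite in this limit, as any discussion of exponents presupposes.

The quantities of interest are
\begin{equation}
G(x,\tau)=\langle\phi(0,0)\cdot\phi(x,\tau)\rangle,\qquad
M_Y(x)=\int_Y\phi(x,\tau)\,d\tau,\qquad
S_p(r)=\big\langle|M_{[0,r]}|^{2p}\big\rangle^{1/p}.
\end{equation}
We use four standard facts about two-dimensional field theory.\cite{Simon,GJ,GRS}

(i) \emph{Correlation inequalities.} By the Griffiths and Ginibre inequalities,\cite{Ginibre} $G$ and the correlation functions entering $S_p$ are nonnegative and increase with the rectangle and with $J$. Limits may therefore be taken in any order, the limit is translation invariant, and $S_p(r)$ increases with $r$. For the Ising and $XY$ models, each component $M$ of $M_Y$ obeys the Gaussian inequality\cite{Newman,BFS} $\langle M^{2p}\rangle\le(2p-1)!!\langle M^2\rangle^p$. Hence
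\begin{equation}\label{eq:gauss}
S_1(r)\le S_p(r)\le p\,S_1(r).
\end{equation}

(ii) \emph{Reflection positivity.} This holds about lines parallel to either axis, because of Eq.~\eqref{eq:J}. Thus $G(0,\tau)$ decreases with $|\tau|$, and for $x>0$
\begin{equation}\label{eq:spec}
G(x,\tau)=\int e^{i\omega\tau}\rho_x(d\omega),
\end{equation}
where $\rho_x$ is a positive even measure that decreases with $x$. In particular, $G(x,\tau)\le G(x,0)$.

(iii) \emph{Hamiltonians on an interval.} Let $H_0$ be a gapped free field Hamiltonian. Let $V$ be a real function of the time-zero fields such that $V$ and $e^{-V}$ have all moments in the free vacuum. Then $H_0+V$ is essentially self-adjoint and has a unique positive ground state, and the Feynman-Kac and Trotter formulas hold.\cite{SHK,Gross} Nelson's estimate\cite{Simon} verifies the hypothesis for $V=\int{:}P{:}$. It still applies when the last term of Eq.~\eqref{eq:action} is included, since with an ultraviolet cutoff that term is bounded by a constant times $\int|\phi|^2$.

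(iv) \emph{Finite propagation speed.} Let $\Bb_y$ be the von Neumann algebra generated by the Weyl operators whose test functions are supported to the right of $y$, and let $\Aa_y$ be its commutant. Free evolution for a time $t$ maps $\Bb_{y+|t|}$ into $\Bb_y$. If $V$ is the sum of a function of the fields to the left of $y$ and a function of those to the right, conjugation by $e^{itV}$ preserves $\Bb_y$. By Trotter's formula, $H_0+V$ then has propagation speed at most $1$ across any segment where $V$ can be split in this way at every point.\cite{Segal}

Finally, with $\bar r=\max(r,1)$, we define a length $L_p(T)$ by
\begin{equation}\label{eq:L}
\frac{T}{L_p(T)}=1+\int_0^\infty dr\;\bar r\,\min(\bar r,T)\,J''(r)\,S_p(\bar r).
\end{equation}
The integral converges because $s>1$ and $S_p(r)\le\lceil r\rceil^2S_p(1)$. Constants $c$, $C$, and $C_p$ may depend on the couplings, but never on $x$, $T$, or the volume.

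\section{Results and discussion}\label{sec:results}

\subsection{Results for the correlation function and the exponents}

Our first result makes no scaling assumption. Let
\[
\bar G_T(x)=T^{-2}\langle M_{[-T,0]}(0)\cdot M_{[T,2T]}(x)\rangle .
\]

\begin{theorem}\label{th:ineq}
Consider any of the models \eqref{eq:action}, at any values of the couplings. For each integer $p\ge2$, all $x\ge3$, and all $T$ larger than a constant $T_p$,
\begin{align}
G(x,0)&\ge\bar G_T(x)\ge G(0,3T)-C_p\,T^{11/p}\,\frac{S_p(T)}{T^2}\,\frac{x}{L_p(T)},\label{eq:lower}\\
G(x,0)&\le C\left[\frac{S_1(T)}{T^2}+\min\left\{\frac{T^{s-1}}{x},\,e^{-x/T}\right\}\right].\label{eq:upper}
\end{align}
\end{theorem}

When the autocorrelation function follows a power law, the two bounds meet.

\begin{theorem}\label{th:exp}
Suppose that $G(0,\tau)=\tau^{-\theta+o(1)}$ as $\tau\to\infty$, with $0<\theta\le1$. For the $Z_q$ models, suppose also that $S_p(T)/S_1(T)=T^{o(1)}$ for each $p$. Then the exponents $z$ and $\eta$ of Eq.~\eqref{eq:def} exist. More precisely, $G(x,0)=x^{-z\theta+o(1)}$ with
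\begin{equation}\label{eq:z}
1/z=\min\{1,\,s-1+\theta\},
\end{equation}
and $z$ and $\eta$ satisfy Eq.~\eqref{eq:main}. Moreover, if $m$ is the average of $\phi$ over a region of size $L\times L^z$, then $\chi=L^{1+z}\langle|m|^2\rangle=L^{2-\eta+o(1)}$.
\end{theorem}

The last statement shows that $\eta$ agrees with the exponent defined through the susceptibility. The condition $\theta\le1$ is equivalent to $\eta\le1$, and the simulations\cite{SSS} give $\eta\lesssim1/4$. The ratios $S_p/S_1$ are generalized Binder ratios. For Ising and $XY$ symmetry they are bounded by Eq.~\eqref{eq:gauss}. As a check, the Gaussian propagator $1/(k^2+|\omega|^s)$ with $s<2$ has $\theta=1-s/2$, and Eq.~\eqref{eq:z} returns $z=2/s$.

\subsection{Light cone for interactions between blocks}\label{sec:cone}

In this subsection and the next, $x$ plays the role of imaginary time, and $\tau\in[-W,W]$ is the space coordinate, with $W>2T$. We extend $\phi$ by zero outside this interval. The identity $J(\tau)=\int_0^\infty J''(r)(r-|\tau|)_+\,dr$ writes the dissipative term as a sum over blocks:
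\begin{equation}\label{eq:blocks}
\frac12\iint J(\tau-\tau')\,\phi(\tau)\cdot\phi(\tau')\,d\tau\,d\tau'=\int|M_Y|^2\,d\mu(Y),\qquad
Y=[y,y+r],\quad d\mu=\tfrac12J''(r)\,dr\,dy .
\end{equation}

Let $I=[0,T]$ and $O^H_t=e^{itH}Oe^{-itH}$. We call a Hamiltonian $H$ \emph{$(t_0,\ell,\delta)$-local} if
\[
\|[O^H_t,B]\|\le\delta\,\|O\|\,\|B\|
\]
whenever $|t|\le t_0$, $[y,y+\ell]\subset I$, $O\in\Aa_y$, and $B\in\Bb_{y+\ell}$. A \emph{block term} is a self-adjoint operator $h_Y\in\Aa_{\sup Y}\cap\Bb_{\inf Y}$, where $Y$ is an interval that meets $I$. We assume $\|h_Y\|\le K(r)$, with $r$ the length of $Y$. The \emph{weight} of a family of block terms is $\int K\,d\mu$ over that family.

\begin{lemma}\label{lem:comp}
A $(t_0,\ell,\delta)$-local Hamiltonian is $(mt_0,m\ell,2m\delta)$-local for every positive integer $m$.
\end{lemma}

\begin{proof}
Let $O\in\Aa_y$ and $|t|\le t_0$. The Weyl operators $U$ that generate $\Bb_{y+\ell}$ act by conjugation as an abelian group. By the Markov-Kakutani theorem, the weakly closed convex hull of the operators $UO^H_tU^*$ contains a fixed point $O'$ of this action. Then $O'\in\Aa_{y+\ell}$, $\|O'\|\le\|O\|$, and $\|O^H_t-O'\|\le\delta\|O\|$. After $m$ such steps, the evolved operator is within $m\delta\|O\|$ of $\Aa_{y+m\ell}$.
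\end{proof}

\begin{lemma}\label{lem:step}
Let $H$ be $(t_0,R,\delta)$-local. Let $V=\int h_Y\,d\mu$ consist of block terms of length at most $R$, with total weight at most $\Nn$. Suppose that the terms meeting any segment of length $3R$ have weight at most $w$, where $wt_0\le1/4$. Then for every integer $n\ge1$, $H'=H+V$ is $(t_0,(2n+2)R,\delta')$-local, with $\delta'=(1+4\Nn t_0)^2(\delta+2^{-n})$.
\end{lemma}

\begin{proof}
Take $t>0$; negative times are treated in the same way. For any splitting $V=V_1+V_2$ and $\|B\|\le1$,
\begin{equation}\label{eq:rec}
\|[O^{H'}_t,B]\|\le\|[O^H_t,B]\|+2\int_0^t\|[V_2,O^H_{u}]\|\,du+2\|O\|\int_0^t\|[(V_1)^{H'}_{u},B]\|\,du .
\end{equation}
To see this, put $H''=H+V_2$ and $U_t=e^{itH'}e^{-itH''}$, so that $O^{H'}_t=U_tO^{H''}_tU_t^*$. Duhamel's formula bounds $\|O_t^{H''}-O_t^H\|$ by the first integral. Since $\partial_tU_t=i(V_1)^{H'}_tU_t$, the norm $\|[U_t,B]\|$ is bounded by the second.

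Now fix $y_*\in I$ and $B\in\Bb_{y_*}$ with $\|B\|\le1$. Let $c_j$ be the supremum of $\|[(h_Y)^{H'}_t,B]\|/K(r)$ over $|t|\le t_0$ and over the terms of $V$ with $\sup Y\le y_*-2jR$. Clearly $c_0\le2$. For $j\ge1$, apply Eq.~\eqref{eq:rec} to $O=h_Y$, letting $V_1$ contain the terms at distance less than $R$ from $Y$. These have weight at most $w$, and their right end points are at most $y_*-2(j-1)R$. Each remaining term is separated from $Y$ by a segment of length $R$. This segment lies in $I$, because both intervals meet $I$. Therefore
\[
c_j\le\delta_0+2wt_0\,c_{j-1}\le\delta_0+\tfrac12c_{j-1},\qquad \delta_0=(1+2\Nn t_0)\delta ,
\]
and $c_n\le2\delta_0+2^{1-n}$.

Finally, let $O\in\Aa_y$ with $\|O\|\le1$, and let $y_*=y+(2n+2)R$. Put the terms with $\inf Y\ge y+R$ in $V_2$. All others have $\sup Y\le y_*-2nR$. Equation~\eqref{eq:rec} gives $\|[O_t^{H'},B]\|\le\delta_0+2\Nn t_0c_n\le\delta'$.
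\end{proof}

We now combine a fixed number $p$ of length scales.

\begin{lemma}\label{lem:cone}
Let $H_1$ be $(t,t,0)$-local for all $t\le T$. Let $\tilde H=H_1+\int h_Y\,d\mu$, where the integral runs over all $Y$ that meet $I$. Suppose that $v\ge1$ and
\begin{equation}\label{eq:v}
v\ge\int_0^\infty\bar r\min(\bar r,T)J''(r)K(r)\,dr .
\end{equation}
For $p\ge2$, put $n=\lceil3p\log_2T\rceil$ and $1/t_*=8\,T^{2/p}(4n+4)^{p-1}v/T$. Then for $T\ge T_p$ the total weight of the block terms is at most $Tv$, and for $A\in\Aa_0$ and $B\in\Bb_T$,
\begin{equation}\label{eq:cone}
\frac{\|[A^{\tilde H}_t,B]\|}{\|A\|\,\|B\|}\le
\begin{cases}4Tv|t|,&|t|\le1,\\ T^{-2}+2|t|/t_*,&\text{all }t.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The total weight is $\frac12\int(T+r)J''K\,dr\le Tv$. The first bound then follows from Duhamel's formula and the strict light cone of $H_1$.

For the second, let $b=T^{1/p}$ and $R_k=b^k$. For $1\le k\le p-1$, let $V_k$ collect the terms with $R_{k-1}<r\le R_k$, and include those with $r\le1$ in $V_1$. By Eq.~\eqref{eq:v}, the integral of $J''K$ over these lengths is at most $b^2v/R_k^2$. In Lemma~\ref{lem:step} we may therefore take
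\[
w_k=\frac{2b^2v}{R_k},\qquad \Nn_k=\frac{Tb^2v}{R_k^2},\qquad t_k=\frac{R_k}{8b^2v\,(4n+4)^{k-1}},
\]
which satisfy $w_kt_k\le1/4$ and $1+4\Nn_kt_k\le T$.

Put $H_{k+1}=H_k+V_k$. We claim that $H_k$ is $(t_k,R_k,\delta_k)$-local, with $\delta_1=0$ and $\delta_{k+1}=T^3(\delta_k+2^{-n})$. This holds for $k=1$, since $t_1<R_1$. For the induction step, apply Lemma~\ref{lem:step}, and then Lemma~\ref{lem:comp} with $m=\lfloor b/(2n+2)\rfloor$. For large $T$ we have $m\ge b/(4n+4)$, so $mt_k\ge t_{k+1}$. Also $m(2n+2)R_k\le R_{k+1}$ and $2m\le T$, which proves the claim. In particular, $H_p$ is $(t_*,T,T^{-2})$-local, because $t_p=t_*$ and $\delta_p\le pT^{3p-3}2^{-n}\le T^{-2}$.

The remaining terms have $r>T/b$. By Eq.~\eqref{eq:v}, their weight is at most $b^2v/T\le1/(8t_*)$. By Duhamel's formula they add at most $|t|/(2t_*)$ to the left side of Eq.~\eqref{eq:cone}. This proves the bound for $|t|\le t_*$, and for $|t|>t_*$ it is trivial.
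\end{proof}

\subsection{Lower bound on spatial correlations}\label{sec:lower}

We now prove Eq.~\eqref{eq:lower}. Let $H$ be the Hamiltonian of the strip $|\tau|\le W$, including the interaction \eqref{eq:blocks}. We shift it so that $H\ge0$ and its ground state satisfies $H\Omega=0$. Set
\[
\Lambda=T^{4/p},\qquad K(r)=\Lambda S_p(\bar r),\qquad v=\Lambda T/L_p(T),
\]
so that Eq.~\eqref{eq:v} holds.

Remove from $H$ all the block interactions that meet $I$, and call the result $H_1$. This only raises the potential, so (iii) applies. By (iv), $H_1$ is $(t,t,0)$-local. Now restore these interactions in the truncated form $h_Y=-\min\{|M_Y|^2,K(r)\}$. We obtain
\begin{equation}
\tilde H=H+Q,\qquad Q=\int_{Y\cap I\ne\emptyset}\big(|M_Y|^2-K(r)\big)_+\,d\mu\ \ge0 .
\end{equation}
The Hamiltonian $\tilde H$ is nonnegative and obeys Lemma~\ref{lem:cone}.

The truncation has little effect on $\Omega$. By (i), the moments of $|M_Y|$ in the strip are bounded by their infinite-volume values. Since $(X-K)_+^2\le X^pK^{2-p}$ for $X\ge0$, each term of $Q\Omega$ has norm at most $K\Lambda^{-p/2}=KT^{-2}$. Hence
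\begin{equation}\label{eq:Q}
\|Q\Omega\|\le v/T\le1/t_* .
\end{equation}
In the Feynman-Kac formula, replacing $H$ by $\tilde H$ inserts the factor $\exp(-\int_0^xQ\,dx')$ into the stationary ground-state process of $H$. This factor lies between $1-\int_0^xQ\,dx'$ and $1$. Therefore $\|(e^{-x\tilde H}-1)\Omega\|\le x/t_*$, and letting $x\to0$ gives
\begin{equation}\label{eq:approx}
\|\tilde H\Omega\|\le1/t_* .
\end{equation}

Let $A$ and $B$ be the same component of $M_{[-T,0]}$ and $M_{[T,2T]}$, respectively, each clipped to the range $[-\kappa,\kappa]$, where $\kappa^2=\Lambda S_p(T)$. Then $A\in\Aa_0$ and $B\in\Bb_T$. Define
\[
F(x)=\langle\Omega,Ae^{-xH}B\Omega\rangle,\qquad
\tilde F(x)=\langle\Omega,Ae^{-x\tilde H}B\Omega\rangle=\int_{[0,\infty)}e^{-Ex}\varrho(dE).
\]
The finite signed measure $\varrho$ is real, since $\tilde H$, $A$, $B$, and $\Omega$ are real. The Feynman-Kac formula and Eq.~\eqref{eq:Q} give
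\begin{equation}\label{eq:FF}
\tilde F(0)=F(0),\qquad|\tilde F(x)-F(x)|\le\kappa^2x/t_* .
\end{equation}
It thus suffices to control the real-time dynamics of $\tilde H$. We never need to compare it with that of $H$.

Put $\Xi(t)=\int\sin(Et)\,\varrho(dE)$. By Eq.~\eqref{eq:approx}, $\|(e^{-it\tilde H}-1)\Omega\|\le|t|/t_*$, so
\begin{equation}\label{eq:Xi}
2|\Xi(t)|\le\big|\langle\Omega,[A^{\tilde H}_t,B]\Omega\rangle\big|+2\kappa^2|t|/t_* .
\end{equation}
For $E\ge0$ we have the elementary identity
\[
1-e^{-Ex}=\frac2\pi\int_0^\infty\frac{x^2\sin Et}{t\,(t^2+x^2)}\,dt .
\]
Its partial integrals are bounded uniformly in $E$, so we may integrate it against $\varrho$:
\begin{equation}\label{eq:kernel}
\tilde F(0)-\tilde F(x)=\frac2\pi\int_0^\infty\frac{x^2\,\Xi(t)}{t\,(t^2+x^2)}\,dt .
\end{equation}
Insert Eq.~\eqref{eq:Xi}, using the first line of Eq.~\eqref{eq:cone} for $t\le T^{-2}$ and the second line otherwise. Up to a factor $C\kappa^2$, there are three contributions:
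\[
\frac vT,\qquad T^{-2}\big[1+\ln(xT^2)\big],\qquad\frac{x}{t_*}.
\]
They come from the short times, the constant $T^{-2}$, and the terms proportional to $t/t_*$, respectively. Since $x\ge1$ and $1/T\le v/T\le1/t_*$, each is at most $Cx/t_*$. With Eq.~\eqref{eq:FF}, we conclude that
\[
|F(0)-F(x)|\le C\kappa^2x/t_* .
\]

It remains to undo the clipping. By Markov's inequality, clipping changes each block variable by at most $[S_p(T)\Lambda^{1-p}]^{1/2}$ in $L^2$. It therefore changes their correlation by at most $2S_p(T)\Lambda^{(1-p)/2}\le2\kappa^2T^{-2}$, which is absorbed in the same bound. Summing over components and letting $W\to\infty$, we find
\[
T^2\big[\bar G_T(0)-\bar G_T(x)\big]\le C\,\frac{\kappa^2x}{t_*}
\le C_p\,T^{10/p}(\ln T)^{p-1}S_p(T)\,\frac{x}{L_p(T)} .
\]
By (ii), $\bar G_T(0)\ge G(0,3T)$ and $\bar G_T(x)\le G(x,0)$. This proves Eq.~\eqref{eq:lower}.

\subsection{Upper bound on spatial correlations}\label{sec:upper}

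To prove Eq.~\eqref{eq:upper}, we split $G(x,0)=\rho_x(\mathbb R)$ at $|\omega|=1/T$. Let $u_T$ be the indicator function of $[0,T]$ divided by $T$. Since $|\hat u_T(\omega)|^2\ge c$ for $|\omega|\le1/T$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:low}
\rho_x(|\omega|\le1/T)\le CT^{-2}\langle M_{[0,T]}(0)\cdot M_{[0,T]}(x)\rangle\le C\,S_1(T)/T^2 .
\end{equation}

For the high frequencies we return to the physical picture, with $\tau$ as time and $|x|\le W$. Rounding up the energies in Eq.~\eqref{eq:J} and discarding the largest ones, we approximate $J$ from below by an increasing sequence of finite sums
\[
J_n(\tau)=\tfrac12\sum_jm_jE_j^3e^{-E_j|\tau|},\qquad m_j,E_j>0 .
\]
By (i), the correlations converge monotonically as $n,W\to\infty$. The kernel $J_n$ is generated by bath fields $\psi_j(x,\tau)$ with Lagrangian
\[
\tfrac12\sum_jm_j\big[|\partial_\tau\psi_j|^2+E_j^2|\psi_j-\phi|^2\big],
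\]
provided that we lower $m_0^2$ by $\int J_n\,d\tau$. The quadratic Hamiltonian of $(\phi,\psi_j)$ is gapped, and its classical equations of motion have propagation speed $1$. The covariance of $\phi$ differs from that of the free field by a bounded function. Thus (iii) and (iv) apply, with this quadratic Hamiltonian as $H_0$. We write $H$ and $\Omega$ for the full Hamiltonian and its ground state, with $H\Omega=0$.

\emph{Causality.} Let $\phi_-$ and $\phi_+$ be the integrals of $\phi$ over $[-1,0]$ and $[x,x+1]$. Their correlation $\Phi(\tau)$ equals $\langle\phi_-\Omega,e^{-\tau H}\phi_+\Omega\rangle$ for $\tau>0$ and $\langle\phi_+\Omega,e^{\tau H}\phi_-\Omega\rangle$ for $\tau<0$, summed over components. These expressions are analytic in the right and left half-planes. They are bounded there by a constant $C_0$ independent of $x$, $n$, and $W$. By (iv), they agree at $\tau=it$ for $|t|<x$. Hence $\Phi$ is analytic and bounded by $C_0$ for $|\mathrm{Im}\,\tau|<x$, and by Vitali's theorem so is its limit.

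By (ii), that limit is the Fourier transform of a positive even measure that dominates $\rho_{x+2}$. When the Fourier transform of a positive measure is analytic in a strip, its integral representation converges throughout the strip.\cite{Lukacs} Thus $\int\cosh(\omega t)\rho_{x+2}(d\omega)\le C_0$ for $t<x$. For $x\ge3$ and $T\ge1$ it follows that
\begin{equation}\label{eq:causal}
\rho_x(|\omega|>1/T)\le Ce^{-x/T}.
\end{equation}

\emph{Infrared bound.} We need a bound of the type in Ref.~\onlinecite{FILS}, which for our boundary conditions follows from a sum rule. Take one component of
\[
X=\int f(x)\Big[\phi+\sum_jm_j\psi_j\Big]dx ,
\]
with $f$ real. Its spectral measure obeys the $f$-sum rule $2\int E\,\varrho_X(dE)=\|f\|_2^2(1+\sum_jm_j)$. The Fourier transform of its autocorrelation function therefore satisfies
\[
\hat G_X(\omega)=\int\frac{2E\,\varrho_X(dE)}{E^2+\omega^2}\le\frac{\|f\|_2^2\,(1+\sum_jm_j)}{\omega^2}.
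\]
Conditionally on $\phi$, the bath fields are independent and Gaussian. In frequency space, $\psi_j$ has mean $\zeta_j\phi$ and variance $(1-\zeta_j)/(m_j\omega^2)$, where $\zeta_j=E_j^2/(E_j^2+\omega^2)$. If $\hat G_f$ is the corresponding transform for $\int f\phi\,dx$, then
\[
\hat G_X=\Big(1+\sum_jm_j\zeta_j\Big)^2\hat G_f+\frac{\|f\|_2^2}{\omega^2}\sum_jm_j(1-\zeta_j).
\]
We also have $\omega^2\sum_jm_j\zeta_j=\hat J_n(0)-\hat J_n(\omega)$. Combining the last three relations gives
\[
\hat G_f(\omega)\le\frac{\|f\|_2^2}{\omega^2+\hat J_n(0)-\hat J_n(\omega)} .
\]

Now let $f$ be the indicator function of $[0,x]$, and smear in time with $u=\delta-u_T$, where $\delta$ is the Dirac function. Let $n,W\to\infty$. Because $\rho_{x'}\ge\rho_x$ for $x'\le x$, we obtain
\begin{equation}\label{eq:ir}
x^2\int|\hat u|^2\rho_x(d\omega)\le Nx\int\frac{d\omega}{2\pi}\,\frac{|\hat u(\omega)|^2}{\omega^2+\hat J(0)-\hat J(\omega)} .
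\end{equation}
Here $|\hat u|\le C\min(1,T|\omega|)$ everywhere, and $|\hat u|\ge c$ for $|\omega|>1/T$. For $|\omega|\le1$, the denominator is at least $c|\omega|^{\min(s,2)}$. Since $s>1$, the integral on the right is at most $CT^{s-1}$, so
\begin{equation}\label{eq:high}
\rho_x(|\omega|>1/T)\le CT^{s-1}/x .
\end{equation}
Equations~\eqref{eq:low}, \eqref{eq:causal}, and \eqref{eq:high} give Eq.~\eqref{eq:upper} and complete the proof of Theorem~\ref{th:ineq}.

\subsection{From the inequalities to the scaling relation}\label{sec:scaling}

We now prove Theorem~\ref{th:exp}. Since $\theta\le1$,
\[
S_1(T)=2\int_0^T(T-\tau)G(0,\tau)\,d\tau=T^{2-\theta+o(1)} .
\]
The same holds for every $S_p$, by Eq.~\eqref{eq:gauss} or by assumption. Equation~\eqref{eq:L} then gives $T/L_p(T)=T^{\max(0,\,2-s-\theta)+o(1)}$. In other words,
\begin{equation}
L_p(T)=T^{\gamma+o(1)},\qquad\gamma=\min\{1,\,s-1+\theta\}>0 .
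\end{equation}

Take $p>12/\gamma$ and $3\le x\le T^{\gamma-12/p}$. The last term in Eq.~\eqref{eq:lower} is at most $T^{-\theta-1/p+o(1)}$, so for large $T$
\begin{equation}\label{eq:plateau}
G(x,0)\ge\bar G_T(x)\ge\tfrac12G(0,3T)=T^{-\theta+o(1)} .
\end{equation}
Next take $x=T^{\gamma+\epsilon}$ with $\epsilon>0$. If $\gamma=1$, then $e^{-x/T}$ decays faster than any power of $T$. If $\gamma<1$, then $T^{s-1}/x=T^{-\theta-\epsilon}$. In either case, Eq.~\eqref{eq:upper} gives $G(x,0)\le T^{-\theta+o(1)}$. Letting $p\to\infty$ and $\epsilon\to0$, we find $G(x,0)=x^{-\theta/\gamma+o(1)}$. Comparison with Eq.~\eqref{eq:def} shows that $z=1/\gamma$, which is Eq.~\eqref{eq:z}.

By Eq.~\eqref{eq:def}, $2-\eta=z(\gamma+1-\theta)$, so
\[
z-\frac{2-\eta}{s}=\frac zs\,(s-1+\theta-\gamma),\qquad z-1=z\,(1-\gamma).
\]
By the definition of $\gamma$, both differences are nonnegative and at least one of them vanishes. This is Eq.~\eqref{eq:main}.

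For the susceptibility, let $T=L^z$. Jensen's inequality gives $\langle|m|^2\rangle\le S_1(T)/T^2$. For a lower bound we use $G\ge0$ and keep only some pairs of points. We require one point to lie in the first third of the time interval and the other in the last third, with spatial separation between $3$ and $(T/3)^{\gamma-12/p}$. Equation~\eqref{eq:plateau} then gives $\langle|m|^2\rangle\ge T^{-\theta-12/p+o(1)}$ for every large $p$. Hence $\chi=L^{1+z-z\theta+o(1)}=L^{2-\eta+o(1)}$, and Theorem~\ref{th:exp} is proved.

\subsection{Nondissipative chains with long-range interactions}

The lower bound does not rely on a continuum in the $\tau$ direction. Consider the lattice model
\begin{equation}\label{eq:chain}
H=-\alpha\sum_{i<j}\frac{Z_iZ_j}{(j-i)^{1+s}}-h\sum_iX_i,\qquad s>1,
\end{equation}
where $X_i$ and $Z_i$ are Pauli matrices. Let $h_c$ be the field above which the spontaneous magnetization vanishes. We take the ground state at $h_c$ to be the limit of those of open chains.

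\begin{theorem}\label{th:chain}
Suppose that at $h=h_c$ the equal-time correlation of $Z$ decays as $r^{-\theta+o(1)}$, with $0<\theta\le1$. Suppose also that its autocorrelation in imaginary time $x$ decays as $x^{-\theta/z'+o(1)}$. Then
\begin{equation}\label{eq:zprime}
\min\{1,\,s-1+\theta\}\le z'\le s-1+\theta .
\end{equation}
In particular, if $z'<1$, the anomalous dimension $\eta'=\theta+1-z'$ equals $2-s$.
\end{theorem}

\begin{proof}
Let the site index play the role of $\tau$, and put $M_Y=\sum_{i\in Y}Z_i$. Extend $J(r)=\alpha r^{-1-s}$ from $r\ge1$ to a convex $C^2$ function on $[0,\infty)$. Equation~\eqref{eq:blocks} then reproduces the interaction in Eq.~\eqref{eq:chain} up to a constant. Define $S_p(r)$ using $\lfloor r\rfloor+1$ consecutive sites, and replace the Weyl operators by products of Pauli matrices, which also act by conjugation as an abelian group. The Hamiltonian $H_1$ does not propagate across $I$ at all. Properties (i) and (ii) hold for the path measure of the chain. The arguments of Secs.~\ref{sec:cone} and \ref{sec:lower} therefore apply unchanged, and Eq.~\eqref{eq:plateau} gives the left inequality in Eq.~\eqref{eq:zprime}.

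The couplings are reflection positive. On periodic chains, the transform of $G$ at wave number $\omega\ne0$ is therefore at most $C/[\hat J(0)-\hat J(\omega)]$, at every imaginary frequency.\cite{FILS} Here $\hat J$ is the lattice Fourier transform. We transfer this bound to open chains in the usual way.\cite{ADS} For $h>h_c$ the infinite-volume path measure is unique, so periodic and open chains have the same limit. By monotonicity in the volume and in $h$, the open-chain limit is continuous as $h\downarrow h_c$. Thus Eq.~\eqref{eq:ir} holds at $h_c$, up to a constant, with $|\omega|\le\pi$, with lattice versions of $\delta$ and $u_T$, and with denominator $\hat J(0)-\hat J(\omega)\ge c|\omega|^s$. The bound \eqref{eq:high} follows as before, using $\hat J(0)-\hat J(\omega)\ge c\,\omega^2$ when $s>2$. Together with Eq.~\eqref{eq:low}, evaluated at $x=T^{s-1+\theta}$, it gives the right inequality.

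If $z'<1$, the left inequality forces $s-1+\theta<1$. The two bounds then coincide.
\end{proof}

The relation $z'=s-1+\theta$ is the nonrenormalization statement used by Rong\cite{Rong} to extract $z'$ from static correlations. Theorem~\ref{th:chain} establishes it throughout the regime $s>1$, $z'<1$. It also shows that a chain with power-law critical correlations cannot have both $z'<1$ and $\eta'\ne2-s$, as it would if the correction found in Ref.~\onlinecite{Li} extended to one dimension. We make no claim about higher dimensions.

\subsection{Crossover to short-range behavior and role of symmetry}

Under the hypotheses of Theorem~\ref{th:exp}, dissipation changes the dynamical exponent if and only if $\theta<2-s$. Three consequences follow. First, $z=1$ for all $s\ge2$. Second, the short-range exponents $z=1$ and $\eta=\eta_{\rm SR}$ are impossible for $s<2-\eta_{\rm SR}$, however weak the dissipation. This threshold is $7/4$ for the Ising and Berezinskii-Kosterlitz-Thouless transitions and $26/15$ for the three-state Potts transition. Third, the theorem also applies inside a quasi-long-range ordered phase, which can have $z=1$ only if $\eta\ge2-s$.

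The symmetry of the order parameter enters the proof only through the correlation inequalities and the Binder ratios. This explains why a single relation describes the Ising-like and $XY$ data of Ref.~\onlinecite{SSS}. It does not imply that the two models have the same value of $\theta$.

Some questions remain open. We do not compute $\theta$ or prove that it exists, and so we do not prove that the short-range exponents are actually attained for $7/4\le s<2$. Theorem~\ref{th:exp} says nothing about first-order transitions. Finally, it concerns the continuum action \eqref{eq:action}. Applying it to the fully discretized action used in the simulations relies on universality, because our light-cone arguments need a continuous time variable.

\section{Summary}\label{sec:summary}

We have derived upper and lower bounds on the spatial correlations of a chain with super-Ohmic site dissipation in terms of its temporal correlations. They hold at arbitrary coupling for the Ising, $XY$, and $Z_q$ field theories. If the autocorrelation function decays with an exponent $0<\theta\le1$, the bounds fix $1/z=\min\{1,s-1+\theta\}$, which is the conjectured relation $z=\max\{(2-\eta)/s,1\}$. For Ising and $XY$ symmetry no further scaling assumption is needed, while for $Z_q$ symmetry the Binder ratios must grow more slowly than any power. For the long-range quantum Ising chain, the same method gives the anomalous dimension $2-s$ whenever the dynamical exponent is smaller than one.

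\end{document}
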